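\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Daw}{\mathsf D}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{A}
\numberwithin{equation}{section}

\begin{document}

\title{Time-dependent mean-field games with local\\ running and terminal costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second order time-dependent mean-field games whose running and terminal costs are both increasing local functions of the density. Whether their solutions are smooth was an open problem. We show that the answer depends on the shape of the Hamiltonian. For $H=(1+|p|^2)^{\gamma/2}$ with $\gamma\ge10$ it is negative in every dimension, including one: there are real analytic data for which the unique equilibrium has a corner at the terminal time. The same happens for some radial Hamiltonians of any prescribed subquadratic growth. If instead $\gamma<2$ is close to $2$, depending only on the dimension, solutions are smooth for power costs with arbitrary exponents. The proofs combine a Bellman function of the forward and backward momenta with an analysis of a nonlocal equation for the terminal gradient.
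\end{abstract}

\section{Introduction}

Mean-field games were introduced in \cite{LL,HMC} to describe equilibria in large populations of identical agents. The couplings are called local when each agent reacts only to the density at its own position. Weak solutions of such games are well understood \cite{LL,Por,CGPT}. Their regularity is not; see the book \cite{GPV} and the recent survey \cite{Gof}.

We are concerned with the system
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,Du)=\Delta u+g(m)\\
m_t-\div(D_pH\,m)=\Delta m
\end{cases}
\end{equation}
in $Q=\Tt^d\times[0,T]$, together with the conditions
\begin{equation}\label{bc}
\begin{cases}
u(x,T)=G(m(x,T))+\phi(x)\\
m(x,0)=m_0(x).
\end{cases}
\end{equation}
The costs $g$ and $G$ are nondecreasing. A \emph{solution} is a pair $(u,m)$, continuous on $Q$ and of class $C^{2,1}$ for $t<T$, with $m>0$. It is \emph{smooth} if it belongs to $C^\infty(Q)$. We write $\jp p=(1+|p|^2)^{1/2}$.

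Our aim is to decide whether monotonicity and diffusion make solutions smooth. Previous work concerns mostly $G=0$, $g(m)=m^\alpha$ and Hamiltonians growing like $|p|^\gamma$. Every $\alpha$ is admissible if $\gamma<1+\frac1{d+1}$, by a result of P.-L. Lions, and also if $H=|p|^2/2$, by the Hopf-Cole transformation \cite{CLLP}. For the remaining subquadratic exponents and $d>2$, Gomes, Pimentel and S\'anchez-Morgado \cite{GPSM} obtained smooth solutions for $\alpha$ below a threshold $\alpha_{\gamma,d}$. The best range recorded in \cite{Gof} is that of Cirant and Goffi \cite{CG},
\[
\alpha<\frac{\gamma'}{d-2}\,\frac{d}{d+2-\gamma'},\qquad \gamma'=\frac{\gamma}{\gamma-1}.
\]
This bound tends to $\frac2{d-2}$ as $\gamma\to2$. It is conjectured in \cite{CG} that no restriction on $\alpha$ is needed.

Much less is known when $G\ne0$. Weak solutions are constructed in \cite{Por}, and the short time theory of \cite{CGM} needs a regularizing terminal cost. In first order games, local terminal costs are compatible with smoothness \cite{Mun}. For \eqref{mfg}-\eqref{bc}, smoothness is listed as an open problem in \cite{Gof}. Our first result solves this problem in the negative, for the standard Hamiltonian and already in one dimension.

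\begin{teo}\label{t1}
Let $d\ge1$, $T>0$ and $m_0\equiv1$. Let $g,G\in C^\infty(0,\infty)$ be nondecreasing, with $G'(1)>0$, and let $H=\jp p^\gamma$ with $\gamma\ge10$. There is a real analytic $\phi$, arbitrarily small in the uniform norm, for which \eqref{mfg}-\eqref{bc} has exactly one solution, and neither $u(\cdot,T)$ nor $m(\cdot,T)$ is differentiable on $\{x_1=0\}$.

For every $\gamma>1$, the same is true for some smooth radial $H$ with $D^2H>0$ such that $H-\jp p^\gamma$ is constant outside a ball.
\end{teo}

So no restriction on the dimension, on the horizon, or on the growth of $H$, $g$ and $G$ guarantees smoothness. Our second result shows that a condition on the shape of $H$ does. Assumptions A\ref{a1}-A\ref{a4} are stated in Section \ref{sass}.

\begin{teo}\label{t2}
Suppose A\ref{a1}-A\ref{a4} hold. Then \eqref{mfg}-\eqref{bc} has exactly one solution, and it is smooth.
\end{teo}

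In particular, there is $\delta_d>0$ such that solutions are smooth for
\[
H=a(x)\jp p^\gamma+V(x),\qquad 2-\delta_d\le\gamma<2,\qquad g=m^\alpha,\qquad G=\sigma m^\beta,
\]
for all smooth $a>0$ and $V$, all $\alpha,\beta>0$ and all $\sigma\ge0$. For $\sigma=0$ this is the model problem of \cite{GPSM}, and it proves the conjecture of \cite{CG} for these Hamiltonians.

These results have limits. The number $\delta_d$ is small, and we do not settle the conjecture on the whole subquadratic range. The singularity in Theorem \ref{t1} occurs only at $t=T$, and the exponent $10$ is not optimized.

The main step towards Theorem \ref{t2} is an estimate whose exponent does not depend on the growth of the costs.

\begin{teo}\label{t3}
Suppose A\ref{a1}-A\ref{a4} hold. Every smooth solution satisfies
\[
\int_0^T\!\!\int_{\Tt^d}|Du|^{d+6}\,m\,dx\,dt\le K,
\]
where $K$ depends only on the data.
\end{teo}

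To prove it we follow, along the flow, a function of $Du$ and of a second momentum $z$. For $H=|p|^2/2$ one has $z=D(u+2\ln m)$, which comes from the second Hopf-Cole potential of \cite{Gue,CLLP}. Special functions that are convex in one variable and concave in the other go back to Burkholder \cite{Bur}. The estimate is also related to the five gradients inequality of \cite{DMSV}, and A\ref{a4} is used as in Meyers' perturbation argument \cite{Mey}.

Theorem \ref{t1} follows from a criterion. Let $\Daw(\xi)=e^{-\xi^2}\int_0^\xi e^{r^2}dr$ be Dawson's function. For $H(p)=H_1(|p|)$ set
\begin{equation}\label{lambda}
\lambda(A)=-\frac2{\sqrt\pi}\int_0^\infty H_1''(A\erf\xi)\,\Daw'(\xi)\,e^{-\xi^2}d\xi .
\end{equation}

\begin{teo}\label{t4}
Let $H=H_1(|p|)$ be smooth with $D^2H>0$, and let $d,T,m_0,g,G$ be as in Theorem \ref{t1}. If $G'(1)\lambda(A_0)=1$ and $\lambda'(A_0)\ne0$ for some $A_0>0$, then the conclusion of Theorem \ref{t1} holds for $H$.
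\end{teo}

The mechanism is the following. A corner $A|x|$ in $u(\cdot,T)$ produces a corner proportional to $\lambda(A)|x|$ in $m(\cdot,T)$. For quadratic $H$ we have $\lambda<0$: agents gather at the bottom of the well, and an increasing $G$ opposes the corner. If $H''$ is much larger near $\pm A$ than near $0$, agents stop short of the bottom. Then $\lambda>0$, and the corner sustains itself. To obtain analytic data we use the Mellin transform, as in Kondrat'ev's theory of conical points \cite{Kon}.

Section \ref{sass} contains the assumptions and the computations for the model Hamiltonian. Sections \ref{sfirst} to \ref{sint} lead to Theorem \ref{t3}. In Section \ref{sfp} we bound the density. Section \ref{sterm} deals with the terminal time and proves Theorem \ref{t2}. Theorems \ref{t4} and \ref{t1} are proved in Section \ref{sloss}, which does not use the a priori estimates.

\section{Main assumptions}\label{sass}

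\subsection{Assumptions}

\begin{Assumption}\label{a1}
$H$, $\phi$ and $m_0$ are smooth, $m_0>0$ and $\int_{\Tt^d}m_0=1$.
\end{Assumption}

\begin{Assumption}\label{a2}
$g,G\in C^\infty(0,\infty)$ are nonnegative, and for some $K$ and all $m>0$,
\[
0\le mg'(m)\le K(1+g(m)),\qquad 0\le mG'(m)\le K(1+G(m)).
\]
\end{Assumption}

\begin{Assumption}\label{a3}
For some $1<\gamma<2$ and some $K$, we have $|H_x|+|H_{xx}|\le K\jp p^\gamma$ and $|H_{xp}|\le K\jp p^{\gamma-1}$.
\end{Assumption}

\begin{Assumption}\label{a4}
We have $2-\gamma\le\delta$, and there is a smooth $h(x)>0$ such that, in the operator norm,
\[
\|H_{pp}-h\jp p^{\gamma-2}I\|\le\delta\,h\jp p^{\gamma-2}.
\]
Here $\delta=\delta_d\in(0,\frac18]$ is a constant depending only on $d$, fixed in Sections \ref{ssecond} and \ref{sterm}.
\end{Assumption}

The letter $C$ denotes constants that depend only on $d$, and $K$ denotes constants that may also depend on the data. Integrating A\ref{a4} in $p$ gives
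\begin{equation}\label{growth}
|H_p|\le K\jp p^{\gamma-1},\qquad K^{-1}\jp p^\gamma-K\le H,\ p\cdot H_p-H\le K\jp p^\gamma .
\end{equation}

Set $\tau=T-t$ and $\cX=C^{3/2,3/4}(Q)$. We use the following estimates for the heat equation \cite{LSU}. If $U_t-\Delta U=F_1+\div F_2$, then
\begin{equation}\label{schauder}
\|U\|_\cX\le K\big(\|U(\cdot,0)\|_{C^{3/2}}+\|F_1\|_\infty+\|F_2\|_{C^{1/2,1/4}}\big).
\end{equation}
If $F_1=0$ and $U(\cdot,0)=0$, then $\|U\|_{C^{\theta,\theta/2}}\le K\|F_2\|_{L^r}$ for $0<\theta<1-\frac{d+2}r$. Finally, for $0<\theta<1$,
\begin{equation}\label{besov}
[f]_{C^\theta}\le C_\theta\sup_{r>0}r^{1-\theta}\|De^{r^2\Delta}f\|_\infty .
\end{equation}

\subsection{A model Hamiltonian}

For $H=a(x)\jp p^\gamma+V(x)$ we have
\[
H_{pp}=\gamma a\jp p^{\gamma-2}\Big(I+(\gamma-2)\frac{p\otimes p}{\jp p^2}\Big).
\]
Thus A\ref{a3} and A\ref{a4} hold, with $h=\gamma a$, when $2-\delta_d\le\gamma<2$. For large $\gamma$ the same family satisfies the hypothesis of Theorem \ref{t4}.

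\begin{Lemma}\label{lmodel}
Let $H=\jp p^\gamma$ with $\gamma\ge10$. For every $\lambda_0>0$ there is $A_0>0$ with $\lambda(A_0)=\lambda_0$ and $\lambda'(A_0)>0$.
\end{Lemma}

\begin{proof}
Put $w=-\Daw'=2\xi\Daw-1\ge-1$ and $\sigma=\erf\xi$, so that $\lambda(A)=\int_0^1H_1''(A\sigma)\,w\,d\sigma$. An integration by parts gives $\int_0^1w\,d\sigma=-\frac12$, so $\lambda(0)<0$.

We have $\Daw''=-2\Daw-2\xi\Daw'$ and $\Daw'''=-4\Daw'-2\xi\Daw''$. Hence $w'>0$ at every positive zero of $w$, and $w''<0$ at every positive zero of $w'$. So $w$ changes sign at most once, from negative to positive, and its minimum over an interval is attained at an endpoint. The power series of $\Daw$ and $\erf$ give, to three decimals,
\[
\begin{array}{c|cccc}
\xi&0.75&1&1.2&2\\\hline
w&-0.215&0.076&0.217&0.205\\
\sigma^9&0.047&0.214&0.429&0.959
\end{array}
\]
Therefore
\[
9\int_0^1\sigma^8w\,d\sigma\ge-0.048-0.22\,(0.215-0.046)+0.2\,(0.958-0.430)>0 .
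\]
Let $\sigma_0$ be the point where $w$ changes sign. Since $(\sigma^{\gamma-10}-\sigma_0^{\gamma-10})w\ge0$, also $\int_0^1\sigma^{\gamma-2}w\,d\sigma>0$. Hence $\lambda(A)\to\infty$ as $A\to\infty$, and $A_0$ exists.

The function
\[
e(p)=\frac{pH_1'''(p)}{H_1''(p)}=\frac{(\gamma-4)p^2}{1+p^2}+\frac{2(\gamma-1)p^2}{1+(\gamma-1)p^2}
\]
is positive and increasing for $p>0$. Consequently
\[
A_0\lambda'(A_0)=\int_0^1e(A_0\sigma)H_1''(A_0\sigma)\,w\,d\sigma\ge e(A_0\sigma_0)\lambda_0>0.\qedhere
\]
\end{proof}

\section{First order estimates}\label{sfirst}

We begin with the uniqueness argument of \cite{LL}.

\begin{Lemma}\label{luniq}
If $H_{pp}>0$ and $g,G$ are nondecreasing, there is at most one solution.
\end{Lemma}

\begin{proof}
Given two solutions, compute $\frac d{dt}\int(u_1-u_2)(m_1-m_2)$, integrate over $[0,t]$ and let $t\to T$. Only continuity up to $T$ is needed for this limit. The terms containing $g$, $G$ and $H$ have the same sign, and strict convexity gives $Du_1=Du_2$. Then $m_1=m_2$ and $u_1=u_2$.
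\end{proof}

From here to the end of Section \ref{sfp}, A\ref{a1}-A\ref{a4} hold and $(u,m)$ is a smooth solution. We write
\[
p=Du,\quad s=\jp p,\quad X=D^2u,\quad q=D\ln m,\quad b=H_p(x,p),
\]
and $c=mg'(m)$, $c_T=mG'(m)|_{t=T}$. The symbols $\partial_j$, $D$ and $\div$ denote total derivatives in $x$, and subscripts denote partial derivatives. Set
\[
v=u+K_0(1+\tau),\qquad \ell=p\cdot b-H+g(m)+K_0 .
\]
By \eqref{growth} we can fix $K_0$ so that $\ell\ge K^{-1}s^\gamma+g(m)$ in $Q$ and $v\ge1+G(m)$ at $t=T$. With $\cL=\partial_t+\Delta-b\cdot D$, the system gives
\begin{equation}\label{gen}
\cL v=-\ell,\qquad \cL p=H_x-cq,\qquad \frac d{dt}\int mF=\int m\,\cL F
\end{equation}
for every $C^2$ function $F$. By the maximum principle, $v\ge1$. Define two measures on $Q$ by
\[
\int F\,d\pi=\iint F\ell m+\int Fvm\Big|_{t=T},\qquad
\int F\,d\nu=\iint Fcm+\int Fc_Tm\Big|_{t=T}.
\]
By A\ref{a2}, $\nu\le K\pi$.

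\begin{Proposition}\label{pfirst}
$\pi(Q)+\|v(\cdot,0)\|_{L^1}\le K$.
\end{Proposition}

\begin{proof}
By \eqref{gen}, $\pi(Q)=\int m_0v(\cdot,0)$. Testing the first equation with $m_0$ gives
\[
\int m_0u(\cdot,0)=\int m_0u(\cdot,T)+\iint\big(m_0g(m)-Dm_0\cdot p-m_0H\big).
\]
By \eqref{growth}, $-Dm_0\cdot p-m_0H\le K$. By monotonicity, $m_0g(m)\le\frac12mg(m)+m_0g(2m_0)$, and likewise for $G$. Hence $\pi(Q)\le\frac12\pi(Q)+K$. The bound for $v$ follows because $m_0\geq K^{-1}$.
\end{proof}

\section{Second order estimates}\label{ssecond}

\subsection{A general identity}

We shall often use the rule
\begin{equation}\label{ibp}
\int m\,q\cdot\Xi=-\int m\div\Xi .
\end{equation}

\begin{Lemma}\label{lident}
Let $\Phi(x,p,q)$ have locally Lipschitz first derivatives. Then
\[
\frac d{dt}\int m\Phi=\int m\,(\mathcal I-c\,q\cdot\Phi_p+\cR),
\]
where $\cR=\Phi_p\cdot H_x-\Phi_x\cdot(b+q)$ and
\[
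\mathcal I=\sum_{i,j}\big[\partial_j(\Phi_{p_i})\,\partial_jp_i-\partial_j(\Phi_{q_i})\,\partial_i(q_j+b_j)\big].
\]
\end{Lemma}

\begin{proof}
Let $\mathcal M=\partial_t-(b+q)\cdot D$. Since $m_t=\div(m(b+q))$, the left-hand side equals $\int m\,\mathcal M\Phi$. Differentiating the equations for $u$ and $\ln m$ gives
\[
\mathcal Mp_i=-\tfrac1m\div(mDp_i)+H_{x_i}-cq_i,\qquad
\mathcal Mq_i=\tfrac1m\div\big(m\,\partial_i(q+b)\big).
\]
Apply the chain rule and integrate by parts.
\end{proof}

The choice $\Phi=-p\cdot q$ gives the usual second order estimate; compare \cite{GPSM}.

\begin{Proposition}\label{psecond}
$\iint ms^{\gamma-2}|X|^2\le K$.
\end{Proposition}

\begin{proof}
For this $\Phi$ we have $\mathcal I=\operatorname{Tr}(H_{pp}X^2)+\operatorname{Tr}(H_{xp}X)$, $-q\cdot\Phi_p=|q|^2$ and $\int m\cR=\int m\div H_x$. Thus
\[
\frac d{dt}\int m\Phi\ge\int m\,(K^{-1}s^{\gamma-2}|X|^2-Ks^\gamma).
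\]
At $t=T$, $\int m\Phi=\int(m\Delta\phi-G'|Dm|^2)\le K$. At $t=0$, $\int m\Phi=\int u\Delta m_0$. Now use Proposition \ref{pfirst}.
\end{proof}

\subsection{A Bellman function}

Fix $l=d+6$ and $k=l-\gamma>4$. For $p,z\in\Rr^d$ write
\[
s=\jp p,\quad \rho=\jp z,\quad y=z-p,\quad \Lambda=(s^2+|y|^2)^{1/2},\quad \omega=(\Lambda/s)^{1/2},
\]
and define
\[
B(p,z)=\begin{cases}
s^l-s^{l-2}\rho^2&\text{if }\rho\le s,\\[2pt]
\frac43\big(s^{3/2}\rho^{l-3/2}-\rho^l\big)&\text{if }\rho\ge s.
\end{cases}
\]

\begin{Lemma}\label{lbell}
$B$ has locally Lipschitz first derivatives. In each of the two closed regions:
\begin{enumerate}
\item[(a)] $B_{pp}\ge C^{-1}\omega\Lambda^{l-2}I$ and $B_{zz}\le-C^{-1}\Lambda^{l-2}I$. Also $|B_{zz}|+|B_{zp}|\le C\Lambda^{l-2}$ and $|B_p|+|B_z|\le C\Lambda^{l-1}$.
\item[(b)] $-y\cdot(B_p+B_z)\ge C^{-1}\Lambda^{l-2}|y|^2$.
\item[(c)] $B_z=-2s^{l-2}p+O(\Lambda^{l-2}|y|)$, and
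\[
B_p+B_z=-2s^{l-2}y-2(l-2)s^{l-4}(p\cdot y)p+O(\Lambda^{l-3}|y|^2).
\]
\item[(d)] $B$ is the product of $s^2-\rho^2$ and a factor between $C^{-1}\Lambda^{l-2}$ and $C\Lambda^{l-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $M=\max(s,\rho)$, which is comparable to $\Lambda$, and let $r=\min(s,\rho)/M$. Then $B_p=P_1p$ and $B_z=-P_2z$, where $P_i=2M^{l-2}(1+\kappa_i)$ and
\[
(\kappa_1,\kappa_2)=\begin{cases}
\big(\frac{l-2}2(1-r^2),\ 0\big)&\text{if }\rho\le s,\\[2pt]
\big(r^{-1/2}-1,\ (\frac{2l}3-1)(1-r^{3/2})\big)&\text{if }\rho\ge s.
\end{cases}
\]
These expressions agree at $r=1$, which proves the first assertion.

The eigenvalues of $B_{pp}$ lie between $P_1$ and $B_{ss}$, and those of $-B_{zz}$ lie between $P_2$ and $-B_{\rho\rho}$. In both regions $B_{ss}\ge M^{l-2}(M/s)^{1/2}$, $2M^{l-2}\le-B_{\rho\rho}\le CM^{l-2}$ and $|B_{s\rho}|\le CM^{l-2}$. This gives (a).

Since $1+p\cdot z\le s\rho$, we have $p\cdot(p-z)\ge s(s-\rho)$ and $z\cdot(z-p)\ge\rho(\rho-s)$. Hence
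\[
-y\cdot(B_p+B_z)\ge2M^{l-2}\big[|y|^2+(\rho-s)(\kappa_2\rho-\kappa_1s)\big].
\]
The last product is clearly nonnegative if $\rho\le s$. If $\rho\ge s$ it is nonnegative because $\kappa_1r=r^{1/2}-r\le1-r^{3/2}\le\kappa_2$. This gives (b).

If $|y|\ge s/2$, then (c) follows from (a). If $|y|\le s/2$, Taylor's formula gives, in both regions,
\[
P_2=2s^{l-2}+O(s^{l-3}|y|),\qquad P_1-P_2=-2(l-2)s^{l-4}\,p\cdot y+O(s^{l-4}|y|^2).
\]
We conclude (c) by writing $B_p+B_z=(P_1-P_2)p-P_2y$. Part (d) is immediate.
\end{proof}

\subsection{The weighted estimate}

Define
\[
\cD=\iint ms^{l-2}|X|^2+\int s^k|q|^2d\nu,\qquad J=\int s^k\,d\pi,\qquad N_0=\int s^{k+1}\Big|_{t=0}.
\]
Note that $K^{-1}\le\iint ms^l\le KJ$.

\begin{Proposition}\label{pweight}
If $\delta_d$ is small enough, then $\cD\le K(J+N_0)$.
\end{Proposition}

\begin{proof}
Let $\mu=\gamma-2$. Given $(x,p,q)$, define $y$, and hence $z=p+y$, by
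\[
q=\frac a2\,y,\qquad a=h(x)\Lambda^\mu .
\]
This is possible because $y\mapsto\Lambda^\mu y$ is a diffeomorphism of $\Rr^d$. We apply Lemma \ref{lident} to $\Phi(x,p,q)=B(p,z)$. Implicit differentiation gives, with $\Theta=B_z\cdot y/(\Lambda^2+\mu|y|^2)$,
\begin{equation}\label{dphi}
\Phi_p=B_p+B_z-\mu\Theta p,\qquad \Phi_q=\frac2a(B_z-\mu\Theta y),\qquad \Phi_x=-\Lambda^2\Theta\,D\ln h .
\end{equation}
Put $S^2=\omega|X|^2+|Dy|^2$. At almost every point, the chain rule holds for $B_p$ and $B_z$ with the formulas of a region containing $(p,z)$.

\emph{Step 1: the term $\mathcal I$.} We have $|D\ln a|\le C\delta S/\Lambda+K$. For $\kappa\ge1$ we have $\kappa^\delta-1\le8\delta\kappa^{1/4}$. So A\ref{a4} yields
\[
\|a^{-1}H_{pp}-I\|\le C\delta\,\omega^{1/2}.
\]
Also $|H_{xp}|\le Ka\Lambda$ and $\partial_iq_j=\partial_jq_i$. Therefore
\[
\Big|\frac2a\,\partial_i(q_j+b_j)-\partial_j(z_i+p_i)\Big|\le C\delta S+K\Lambda .
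\]
By Lemma \ref{lbell}(a), $|DB_z|+|D(\Theta p)|+|D(\Theta y)|\le C\Lambda^{l-2}S$. Hence \eqref{dphi} gives
\begin{align*}
|D\Phi_p-DB_p-DB_z|&\le C\delta\Lambda^{l-2}S,\\
\big|\tfrac a2D\Phi_q-DB_z\big|&\le C\delta\Lambda^{l-2}S+K\Lambda^{l-1}.
\end{align*}
It follows that, up to an error of at most $C\delta\Lambda^{l-2}S^2+K\Lambda^{l-1}S+K\Lambda^l$, the term $\mathcal I$ equals
\[
\sum_j\big[\partial_j(B_p)\cdot\partial_jp-\partial_j(B_z)\cdot\partial_jz\big]
=\sum_j\big[B_{pp}\partial_jp\cdot\partial_jp-B_{zz}\partial_jz\cdot\partial_jz\big].
\]
The mixed derivatives of $B$ have cancelled. By Lemma \ref{lbell}(a), for small $\delta$,
\[
\mathcal I\ge C^{-1}\Lambda^{l-2}S^2-K\Lambda^l .
\]

\emph{Step 2: the coupling.} We have $|\mu\Theta\,p\cdot y|\le C\delta\Lambda^{l-2}|y|^2$. By Lemma \ref{lbell}(b), for small $\delta$,
\[
-q\cdot\Phi_p\ge C^{-1}a\Lambda^{l-2}|y|^2\ge K^{-1}s^k|q|^2 .
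\]

\emph{Step 3: the term $\cR$.} We have $|H_x|\le Ka\Lambda^2$ and $|b|\le Ka\Lambda$. So Lemma \ref{lbell}(c) and \eqref{dphi} give $|\cR-y\cdot\Xi|\le Ka\Lambda^{l-1}|y|^2$, where
\[
\Xi=-2s^{l-2}H_x-2(l-2-\mu)s^{l-4}(p\cdot H_x)p-2s^{l-2}(b\cdot D\ln h)p .
\]
By A\ref{a3}, A\ref{a4} and \eqref{growth}, $|\div(\Xi/a)|\le K\Lambda^{l-1}(\Lambda+S)$. Since $y=2q/a$, the rule \eqref{ibp} bounds $|\int m\,y\cdot\Xi|$. It also gives
\begin{equation}\label{ysq}
\int ma\Lambda^{l-1}|y|^2=-2\int m\div(\Lambda^{l-1}y)\le K\int m\Lambda^{l-1}S .
\end{equation}
Thus $|\int m\cR|\le K\int m\Lambda^{l-1}(\Lambda+S)$.

Where $|y|\ge s$ we have $a\Lambda^{l-1}|y|^2\ge K^{-1}\Lambda^{l+\gamma-1}$, and $\gamma>1$. Hence, for every $\eta>0$, $\Lambda^l\le\eta\,a\Lambda^{l-1}|y|^2+K_\eta s^l$ everywhere. With \eqref{ysq} and Young's inequality this gives
\[
\int m\Lambda^l\le\eta\int m\Lambda^{l-2}S^2+K_\eta\int ms^l
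\]
for every $\eta>0$. Combining the three steps, we obtain
\begin{equation}\label{mono}
\frac d{dt}\int m\Phi\ge\int m\big(K^{-1}s^{l-2}|X|^2+K^{-1}cs^k|q|^2-Ks^l\big).
\end{equation}

\emph{Step 4: the boundary terms.} At $t=0$, $q$ is bounded, so $\Lambda^\mu|y|\le K$ and $\Lambda\le Ks$. By Lemma \ref{lbell}(d), $|\Phi|\le C\Lambda^{l-1}|y|\le Ks^{k+1}$.

At $t=T$ we have $p=D\phi+c_Tq$, and we claim that $-\Phi\ge K^{-1}c_Ts^k|q|^2-K$. If $c_T|q|\ge2\|D\phi\|_\infty$, then
\[
\rho^2-s^2\ge2p\cdot y\ge\frac2a\,c_T|q|^2,
\]
and the claim follows from Lemma \ref{lbell}(d). Otherwise $s\le K$ and $c_Ts^k|q|^2\le K\Lambda$, while $-\Phi\ge C^{-1}\Lambda^l-K$. So the claim holds in this case too. Integrating \eqref{mono} in time ends the proof.
\end{proof}

\section{Improved integrability}\label{sint}

\begin{Lemma}\label{ltrace}
$\cD+N_0\le KJ$.
\end{Lemma}

\begin{proof}
Since $s^{k+1}$ is a convex function of $p$, \eqref{gen} gives $\cL s^{k+1}\ge-Ks^k(s^\gamma+c|q|)$. At $t=T$, $s\le K+c_T|q|$. Therefore
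\[
N_0\le KJ+K\int s^k|q|\,d\nu\le KJ+K(J\cD)^{1/2}.
\]
Combine this with Proposition \ref{pweight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Call a quantity \emph{negligible} if it is at most $KJ^\theta$ for some $\theta<1$ depending only on $d$ and $\gamma$. It is enough to show that $J$ itself is negligible.

Since $\gamma>1$, H\"older's inequality and Proposition \ref{psecond} give
\[
\iint ms^{k+1}\le KJ^{\frac{k+1}l},\qquad \iint ms^{k-1}|X|^2\le K\cD^{\frac{k+1-\gamma}k}.
\]
By Lemma \ref{ltrace}, both integrals are negligible. The Gagliardo-Nirenberg inequality and Proposition \ref{pfirst} give $\int v(\cdot,0)^{k+1}\le KN_0^\theta$ for some $\theta<1$. So this integral is negligible, and by H\"older's inequality so is $\int vs^k|_{t=0}$.

Next let $J_v=\int v^kd\pi$. Using $F=v^{k+1}$ in \eqref{gen}, we find
\[
J_v\le K\int v(\cdot,0)^{k+1}+K\iint mv^{k-1}s^2 .
\]
Distinguishing whether $v/s$ is large or not, we have $Kv^{k-1}s^2\le\frac12v^k\ell+K's^{k+1}$. Hence $J_v$ is negligible.

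Finally, consider the $C^2$ function $F(v,p)=v(s^2-v^2)_+^{k/2}$. Both $F_v$ and $F/v$ are bounded below by $\frac12s^k-Kv^k$. On the support of $F$ we have $v\le s$, $|F_p|\le Kvs^{k-1}$, and all second derivatives are bounded by $Ks^{k-1}$. So
\[
\cL F\le-F_v\ell+Kvs^{k-1}(s^\gamma+c|q|)+Ks^{k-1}(s^2+|X|^2).
\]
Integrating against $m$, we see that $J$ is bounded by negligible terms plus a multiple of
\[
\int vs^{k-1}d\pi+\cD^{1/2}\Big(\int v^2s^{k-2}d\pi\Big)^{1/2}\le KJ_v^{1/k}J^{1-1/k}.
\]
This is negligible too.
\end{proof}

\section{Regularity for the Fokker-Planck equation}\label{sfp}

\begin{Proposition}\label{pfp}
We have $K^{-1}\le m\le K$, $|u|\le K$ and $\|m\|_{C^{3/4,3/8}}\le K$. Moreover, with $P=e^{\tau\Delta}Du(\cdot,T)$,
\[
|Du|+|P|\le K\tau^{-1/8},\qquad |Du-P|\le K\tau^{1/4}.
\]
\end{Proposition}

\begin{proof}
The upper bound for $m$ is in the spirit of \cite{MPR}. Since $l>d+2$ and $|b|\le Ks$, Theorem \ref{t3} gives
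\[
\|m\|_\infty\le K+K\|mb\|_{L^l}\le K+K\|m\|_\infty^{1-1/l}.
\]
So $m$ is bounded, and then $u$ is bounded by the maximum principle.

Let $N=\sup\tau^{1/2}|Du|$. Duhamel's formula on $[t,t+\varepsilon\tau]$, with $\varepsilon\le\frac12$, gives $N\le K\varepsilon^{-1/2}+K\varepsilon^{1/2}(1+N^\gamma)$. Taking $\varepsilon=(2+N)^{-\gamma}$ and using $\gamma<2$, we get $N\le K$. Thus $|b|\le K\tau^{-(\gamma-1)/2}$. Since
\[
(\partial_t-\Delta)\ln m\ge\div b-\tfrac14|b|^2,
\]
Duhamel's formula bounds $\ln m$ from below.

Suppose now that $|Du|\le K\tau^{-\theta/2}$ with $0<\theta\le1$, and let $\theta'=(\gamma-1)\theta$. Then $|mb|\le K\tau^{-\theta'/2}$. By Duhamel's formula, $m$ is bounded in $C^{1-\theta',(1-\theta')/2}(Q)$. So $u(\cdot,T)$ is bounded in $C^{1-\theta'}$, and $|P|\le K\tau^{-\theta'/2}$. The first equation gives
\[
|Du-P|\le K\tau^{(1-\gamma\theta)/2}\le K\tau^{-\theta'/2}.
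\]
Hence $\theta$ can be replaced by $\theta'$. After finitely many steps we reach $\theta\le\frac14$, and one more step gives all the assertions.
\end{proof}

\section{Regularity at the terminal time}\label{sterm}

The terminal condition couples $Du$ and $Dm$ at the same order, so the usual bootstrap stops at Proposition \ref{pfp}. The next lemma provides the missing gain. Functions are extended periodically to $\Rr^d$.

\begin{Lemma}\label{lterm}
Let $U,W\in\cX$ with $W_t-\Delta W=\div F$. Put $N=[DU(\cdot,T)]_{C^{1/2}}$ and $P=e^{\tau\Delta}DU(\cdot,T)$. Let $\Gamma\ge\|U\|_\infty+\|W\|_\infty$. Assume that for every $x_0$ and $0<r\le1$ there are numbers $0\le k_0\le K$ and $a_0\ge0$, a vector $F_0$ and an affine function $L$ such that
\begin{align}
|U(x,T)-k_0W(x,T)-L(x)|&\le\Gamma|x-x_0|^{3/2},\label{h1}\\
|F-F_0-a_0P|&\le C\delta a_0Nr^{1/2}(\varrho/r)^{5/8}+\Gamma\varrho^{3/4}\tau^{-1/8},\label{h2}
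\end{align}
where $\varrho=r+|x-x_0|+\sqrt\tau$. If $\delta_d$ is small enough, then $N\le K\Gamma$.
\end{Lemma}

\begin{proof}
Let $Z=D^2e^{r^2\Delta}U(\cdot,T)(x_0)$. By \eqref{h1} and Duhamel's formula for $W$,
\[
\Big|Z-k_0\int_0^TD^2\div e^{(r^2+\tau)\Delta}F(\cdot,T-\tau)(x_0)\,d\tau\Big|\le K\Gamma r^{-1/2}.
\]
The constant $F_0$ contributes nothing to the integral. The term $a_0P$ contributes
\[
a_0\int_0^TD^2\Delta e^{(r^2+2\tau)\Delta}U(\cdot,T)(x_0)\,d\tau
=-\frac{a_0}2Z+\frac{a_0}2D^2e^{(r^2+2T)\Delta}U(\cdot,T)(x_0).
\]
The kernel of $D^2\div e^{(r^2+\tau)\Delta}$ is bounded by $C\varrho^{-d-3}$. By \eqref{h2}, the rest of $F$ therefore contributes at most $C(\delta a_0N+\Gamma)r^{-1/2}$. Hence
\[
\big(1+\tfrac12k_0a_0\big)\,r^{1/2}|Z|\le C\delta k_0a_0N+K(1+k_0a_0)\Gamma ,
\]
and so $r^{1/2}|Z|\le C\delta N+K\Gamma$. For $r\ge1$ this bound is trivial. By \eqref{besov}, $N\le C\delta N+K\Gamma$.
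\end{proof}

\begin{Proposition}\label{pX}
Under A\ref{a1}-A\ref{a4}, every smooth solution satisfies $\|u\|_\cX+\|m\|_\cX\le K$.
\end{Proposition}

\begin{proof}
We apply Lemma \ref{lterm} with $U=u$, $W=m$, $F=mb$ and $\Gamma=K$. Let $\bar m=m(x_0,T)$ and $k_0=G'(\bar m)$. Condition \eqref{h1} follows from Taylor's formula and the $C^{3/4}$ bound for $m$. Since $H_{pp}$ is bounded, Proposition \ref{pfp} also gives
\[
|F-\bar mH_p(x_0,P)|\le K\varrho^{3/4}\tau^{-1/8}.
\]

Set $\bar p=Du(x_0,T)$, $R=Nr^{1/2}$, $\bar s=\jp{\bar p}+R$ and $\bar a=h(x_0)\bar s^{\gamma-2}$. Then $\xi=P-\bar p$ satisfies $|\xi|\le\kappa R$, where $\kappa=C(\varrho/r)^{1/2}\ge1$. For $0\le\sigma\le1$, let $\zeta=\jp{\bar p+\sigma\xi}/\bar s$. Then $\zeta\le\kappa$, and A\ref{a4} gives
\[
\|H_{pp}(x_0,\bar p+\sigma\xi)-\bar aI\|\le C\delta\bar a\,(\zeta^{1/4}+\zeta^{-1/4}).
\]
If $\jp{\bar p}\ge2\kappa R$, then $\zeta\ge\frac13$. Otherwise $\bar s\le3\kappa R$, and we use $\int_0^1|\bar p+\sigma\xi|^{-1/4}|\xi|\,d\sigma\le C|\xi|^{3/4}$. In both cases
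\[
|H_p(x_0,P)-H_p(x_0,\bar p)-\bar a\xi|\le C\delta\bar aR\kappa^{5/4}.
\]
This proves \eqref{h2} with $a_0=\bar m\bar a$. Hence $u(\cdot,T)$ is bounded in $C^{3/2}$. By Proposition \ref{pfp}, $Du$ is bounded. Now apply \eqref{schauder} to the two equations in turn.
\end{proof}

\begin{Proposition}\label{plin}
Let $b_1,b_2,\mathsf A\in C^{1/2,1/4}(Q)$, $c_1\in L^\infty(Q)$ and $0\le c_2\in C^{3/2}(\Tt^d)$. Assume that at each point $\|\mathsf A-a_0I\|\le\delta a_0$ for some $a_0>0$. Let $U,W\in\cX$ solve
\[
\begin{cases}
-U_t-\Delta U+b_1\cdot DU-c_1W=F_1\\
W_t-\Delta W-\div(Wb_2+\mathsf A\,DU)=\div F_2\\
U(\cdot,T)-c_2W(\cdot,T)=F_3 .
\end{cases}
\]
Then $\|U\|_\cX+\|W\|_\cX\le K(E+\|U\|_\infty+\|W\|_\infty)$, where $K$ depends on the norms of the coefficients and
\[
E=\|F_1\|_\infty+\|F_2\|_{C^{1/2,1/4}}+\|F_3\|_{C^{3/2}}+\|W(\cdot,0)\|_{C^{3/2}}.
\]
\end{Proposition}

\begin{proof}
Let $\Gamma$ be a large multiple of $E+\|U\|_{C^{1,1/2}}+\|W\|_{C^{1,1/2}}$. Take $k_0=c_2(x_0)$, and take $a_0$ at the point $(x_0,T)$. Then \eqref{h1} holds, and $|DU-P|\le\Gamma\tau^{1/2}$. Freezing the coefficients at $(x_0,T)$, we see that the flux $F=Wb_2+\mathsf A\,DU+F_2$ satisfies
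\[
|F-F_0-a_0P|\le(C\delta a_0N+\Gamma)\varrho^{1/2}
\]
for a suitable $F_0$. This implies \eqref{h2}. By Lemma \ref{lterm} and \eqref{schauder}, $\|U\|_\cX+\|W\|_\cX\le K\Gamma$. We conclude by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We first show that a weak solution in $\cX^2$ with $m>0$ is smooth. Its difference quotients in $x$ solve a system as in Proposition \ref{plin}, in which $\mathsf A$ is $m$ times an average of $H_{pp}$. Hence $Du,Dm\in\cX$. Repeating the argument for the differentiated equations gives all derivatives in $x$. The equations then give those in $t$.

For $0\le\sigma\le1$, replace $(g,G,H)$ by $(\sigma g,\sigma G,H-(1-\sigma)f_0)$, where $f_0=H(x,D\phi)-\Delta\phi$. The assumptions hold uniformly in $\sigma$. Let $\Sigma$ be the set of $\sigma$ for which there is a smooth solution. It contains $0$, since then $u=\phi$ and $m$ solves a linear equation. It is closed by Propositions \ref{pfp} and \ref{pX} and the previous paragraph.

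To see that $\Sigma$ is open, use Duhamel's formula to write the problem as a $C^1$ equation in $\cX^2$. Its linearization at a solution is the system in Proposition \ref{plin}, with
\[
b_1=b_2=b,\qquad \mathsf A=mH_{pp},\qquad c_1=\sigma g'(m),\qquad c_2=\sigma G'(m(\cdot,T)).
\]
By that proposition the linearized operator is semi-Fredholm, and it remains so when $c_2$ is deformed linearly to $0$. For $c_2=0$ it is a compact perturbation of an invertible triangular operator. So its index is zero. An element $(U,W)$ of its kernel satisfies
\[
\int c_2W^2\Big|_{t=T}+\iint\big(c_1W^2+\mathsf A\,DU\cdot DU\big)=0 .
\]
Hence $DU=0$, then $W=0$, and then $U=0$. The implicit function theorem shows that $\Sigma$ is open. Therefore $1\in\Sigma$. Uniqueness is Lemma \ref{luniq}.
\end{proof}

\section{Loss of regularity}\label{sloss}

In this section the hypotheses of Theorem \ref{t4} hold, and A\ref{a2}-A\ref{a4} are not assumed. Since $H$ is radial, a solution for $d=1$ is also a solution on $\Tt^d$. By Lemma \ref{luniq} it is enough to construct one singular solution for $d=1$.

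We identify $\Tt$ with $[-\frac12,\frac12]$, regard functions on $Q$ as functions of $(x,\tau)$, and write $b=H'$ and $p=u_x$. Let $X^\theta$ be the space of odd functions in $C^\theta(\Tt)$.

\subsection{The response to a corner}

Define
\[
\cT F=\int_0^T\partial_x^2e^{\tau\Delta}F(\cdot,\tau)\,d\tau .
\]
Since $m_0\equiv1$, the terminal density $m_T$ satisfies $m_T'=\cT[m\,b(p)]$. From \eqref{besov} and $\int_0^\infty(r^2+\tau)^{(\theta-3)/2}d\tau=C_\theta r^{\theta-1}$ we get, for $0<\theta<1$,
\begin{equation}\label{T}
\|\cT F\|_{C^\theta}\le K\min\Big\{\sup_\tau\|F(\cdot,\tau)\|_{C^\theta},\ \sup_\tau\tau^{-\theta/2}\|F(\cdot,\tau)\|_\infty\Big\}.
\end{equation}
Let $0\le\chi\le1$ be smooth and even, equal to $1$ near $0$, and supported in a small interval $[-\varepsilon,\varepsilon]$. Set
\[
Y(x,\tau)=\chi(x)\erf\frac{x}{2\sqrt\tau},\qquad Y_0=\chi\sgn .
\]
The function $e^{\tau\Delta}Y_0-Y$ is smooth on $Q$ and vanishes at $\tau=0$.

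\begin{Lemma}\label{lcorner}
$\cT[b(AY)]=A\lambda(A)Y_0+R_A$, where $R_A$ is odd and smooth in $(x,A)$.
\end{Lemma}

\begin{proof}
Away from $x=0$ the function $b(AY)$ is smooth up to $\tau=0$, so $\cT[b(AY)]$ is smooth there. Near $0$ it differs by a smooth function from the same expression on the real line, with $b(AY)$ replaced by $\beta(x/\sqrt\tau)$, where $\beta(y)=b(A\erf\frac y2)$.

Let $\Gamma(y)=(4\pi)^{-1/2}e^{-y^2/4}$. On the line the integrand is $\tau^{-1}W(x/\sqrt\tau)$, where $W=\Gamma'*\beta'$ is an odd Schwartz function. Its integral over $\tau>T$ is smooth in $x$. Its integral over $\tau>0$ equals $\sgn(x)\int_\Rr W(y)\,dy/y$. The Hilbert transform of the Gaussian is given by
\[
\mathrm{p.v.}\int_\Rr\frac{\Gamma(y-y')}y\,dy=\Daw(y'/2).
\]
Differentiating this identity in $y'$, we find
\[
\int_\Rr\frac{W(y)}y\,dy=-\frac12\int_\Rr\beta'(y')\,\Daw'(y'/2)\,dy'=A\lambda(A).\qedhere
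\]
\end{proof}

\subsection{Reduction to the terminal time}

We first prescribe $f=u_x|_{t=T}$ and solve the two equations. Write $p=e^{\tau\Delta}f+\psi$. Then we need
\begin{equation}\label{mild}
\begin{aligned}
\psi&=\int_0^\tau\partial_xe^{(\tau-\sigma)\Delta}\big[g(m)-H(p)\big](\sigma)\,d\sigma,\\
m&=1+\int_\tau^T\partial_xe^{(\sigma-\tau)\Delta}\big[m\,b(p)\big](\sigma)\,d\sigma .
\end{aligned}
\end{equation}
We cut off $H$ and $b$ for $|p|>A_0+2$, preserving their parity, and $g$ outside $[\frac12,2]$. Our solution will not reach these regions.

\begin{Lemma}\label{lmild}
For odd $f$ near $0$ in $L^{32}(\Tt)$, system \eqref{mild} has a solution with $\psi$ odd and $m$ even. The map $f\mapsto(\psi,m)\in C^{3/4,3/8}(Q)^2$ is $C^1$, and takes the value $(0,1)$ at $f=0$.
\end{Lemma}

\begin{proof}
Composition with the truncated functions is $C^1$ from $L^{32}(Q)$ to $L^{16}(Q)$. The integral operators map $L^{16}(Q)$ into $C^{3/4,3/8}(Q)$. We apply the implicit function theorem for continuous $(\psi,m)$, at $f=0$.

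The linearization is the identity plus a compact operator. If $(U_x,W)$ lies in its kernel, we may normalize $U$ so that $-U_t-U_{xx}=g'(1)W$ and $U=0$ at $t=T$. Also $W_t-W_{xx}=H''(0)U_{xx}$ and $W=0$ at $t=0$. Hence $\iint(g'(1)W^2+H''(0)U_x^2)=0$, and the kernel is trivial.
\end{proof}

We take $f=AY_0+\zeta$, with $\zeta$ odd and small, and put $m_*=m_T(0)$. The corners of $u$ and $G(m)$ at $t=T$ will cancel if
\begin{equation}\label{match}
G'(m_*)\,m_*\,\lambda(A)=1 .
\end{equation}
As $\varepsilon\to0$ we have $Y_0\to0$ in $L^{32}$. So, for $\zeta=0$, $m_*$ tends to $1$ in $C^1$ as a function of $A$ near $A_0$. Fix a small $\varepsilon$. Since $\lambda'(A_0)\ne0$, equation \eqref{match} determines $A=A(\zeta)$ near $A_0$, as a $C^1$ function of $\zeta$ near $0$ in $L^{32}$. With this choice of $A$, define
\[
\cN(\zeta)=f-G'(m_T)\,m_T' .
\]
Our task is to make $\cN(\zeta)$ real analytic.

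Let $\mathcal A^\theta$ be the Banach algebra of bounded functions $k$ on $\Tt\setminus\{0\}$ such that
\[
|k(x)-k(x')|\le K|x-x'|^\theta|x|^{-\theta}\quad\text{whenever }|x-x'|\le|x|/2 .
\]
It contains $C^\theta$, $Y_0$ and, uniformly in $\tau$, the functions $Y(\cdot,\tau)$. Composition with a smooth function is a smooth map of $\mathcal A^\theta$. The product of an element of $\mathcal A^\theta$ and a $C^\theta$ function vanishing at $0$ belongs to $C^\theta$.

\begin{Lemma}\label{lN}
For $0<\theta\le\frac34$, $\cN$ is a $C^1$ map from a neighborhood of $0$ in $X^\theta$ to $X^\theta$. Moreover,
\[
D\cN(0)\zeta\equiv\zeta-G'(m_T)\,\cT\big[m\,b'(p)\,e^{\tau\Delta}\zeta\big],
\]
where $\equiv$ means equality up to a bounded operator from $X^\theta$ to $X^{3/4}$.
\end{Lemma}

\begin{proof}
Write $p=AY+\xi$, where $\xi=e^{\tau\Delta}\zeta+\psi+A(e^{\tau\Delta}Y_0-Y)$ is bounded in $X^\theta$ uniformly in $\tau$. Then
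\begin{align*}
m\,b(p)-m_*b(AY)={}&m\,\xi\int_0^1b'(AY+\sigma\xi)\,d\sigma+\big(m-m(0,\tau)\big)b(AY)\\
&+\big(m(0,\tau)-m_*\big)b(AY).
\end{align*}
By the properties of $\mathcal A^\theta$, the first two terms are bounded in $X^\theta$ uniformly in $\tau$. The third is $O(\tau^{3/8})$. All three depend on $\zeta$ in a $C^1$ way in these norms. By \eqref{T} and Lemma \ref{lcorner},
\[
m_T'=m_*A\lambda(A)Y_0+\mathcal G,
\]
with $\mathcal G\in X^\theta$ of class $C^1$ in $\zeta$. Therefore
\[
\cN(\zeta)=\zeta+A\big[1-G'(m_T)m_*\lambda(A)\big]Y_0-G'(m_T)\,\mathcal G .
\]
The bracket is in $C^{3/4}$ and vanishes at $x=0$, by \eqref{match}. This proves the first assertion.

The derivatives of $A$, $\psi$ and $m$ with respect to $\zeta$ are controlled by the $L^{32}$ norm of the increment. At $\zeta=0$, the argument above with $\theta=\frac34$ shows that they contribute only terms in $X^{3/4}$. The remaining terms are those displayed.
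\end{proof}

\subsection{The linearized operator}

\begin{Proposition}\label{ppar}
There are $\theta\in[\frac14,\frac12]$ and bounded operators $\Pi:X^\theta\to X^\theta$ and $\mathcal C:X^\theta\to X^{3/4}$ such that $D\cN(0)\,\Pi=I+\mathcal C$.
\end{Proposition}

\begin{proof}
All coefficients are evaluated at $\zeta=0$, where $p=AY+O(\tau^{3/8})$. Let
\[
k_T=m_T\,b'(A\chi),\qquad \kappa(y)=b'\big(A\erf\tfrac y2\big)-b'(A).
\]
Then $k_T\in C^{3/4}$ is even and positive, and $\kappa$ is an even function with Gaussian decay, together with its derivatives. Since $|x|^{3/4}|\kappa(x/\sqrt\tau)|\le K\tau^{3/8}$,
\[
m\,b'(p)=k_T+m_*\chi\,\kappa(x/\sqrt\tau)+O(\tau^{3/8}).
\]
Also $k_Te^{\tau\Delta}\zeta=e^{\tau\Delta}(k_T\zeta)+O(\tau^{3/8}\|\zeta\|_\infty)$, and $\cT[e^{\tau\Delta}\xi]=\frac12(e^{2T\Delta}\xi-\xi)$ for every $\xi$. By \eqref{T},
\begin{equation}\label{lin}
\cT\big[m\,b'(p)e^{\tau\Delta}\zeta\big]\equiv-\tfrac12k_T\zeta+m_*\chi\,\cK(\chi\zeta),
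\end{equation}
where $\cK$ acts on odd functions on $\Rr$ by
\[
\cK\zeta=\int_0^\infty\partial_x^2e^{\tau\Delta}\big[\kappa(\cdot/\sqrt\tau)\,e^{\tau\Delta}\zeta\big]\,d\tau .
\]
Indeed, by Gaussian decay, moving the cut-offs and passing from $\Tt$ to $\Rr$ only add operators with smooth kernels. The part $\tau>T$ of the integral maps bounded functions to Lipschitz functions.

For $x>0$ we have $\cK\zeta(x)=\int_0^\infty\mathsf K(x,x')\zeta(x')\,dx'$, with
\begin{align*}
\mathsf K(x,x')&=\int_0^\infty\tau^{-3/2}\,\Omega\Big(\frac x{\sqrt\tau},\frac{x'}{\sqrt\tau}\Big)d\tau,\\
\Omega(y_1,y_2)&=\int_\Rr\Gamma''(y_1-y)\,\kappa(y)\big[\Gamma(y-y_2)-\Gamma(y+y_2)\big]dy .
\end{align*}
The function $\Omega$ is Schwartz and odd in each variable. Hence $\mathsf K$ is homogeneous of degree $-1$, and
\[
|\mathsf K|+|x\partial_x\mathsf K|\le K\frac{xx'}{(x^2+x'^2)^{3/2}} .
\]
Let $W_\theta$ be the space of odd functions with $|\zeta|\le K|x|^\theta$. For $0<\theta<1$ it follows that
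\begin{equation}\label{Kbound}
|\cK\zeta|+|x\,\partial_x\cK\zeta|\le K\|\zeta\|_{W_\theta}|x|^\theta .
\end{equation}
In particular $\chi\cK$ maps $W_\theta$ into $X^\theta\cap\mathcal A^{3/4}$.

Put $e=1+\frac12G'(m_T)k_T\ge1$, and let $\eta$ be the value at $0$ of the $C^{3/4}$ function $m_*G'(m_T)/e$. By Lemma \ref{lN}, \eqref{lin} and the product property of $\mathcal A^{3/4}$,
\[
D\cN(0)\equiv e\,(I-\eta\,\chi\cK\chi).
\]

In the variable $\ln x$, the operator $x^{-\theta}\cK x^\theta$ is a convolution with an $L^1$ function. Its symbol is the restriction of
\[
\widehat{\mathsf K}(z)=\int_0^\infty\mathsf K(1,x')\,x'^{\,z}\,dx'
\]
to the line $\operatorname{Re}z=\theta$. This function is holomorphic for $-2<\operatorname{Re}z<1$. It tends to $0$ as $|\operatorname{Im}z|\to\infty$, uniformly for $\frac14\le\operatorname{Re}z\le\frac12$. So $1-\eta\widehat{\mathsf K}$ has finitely many zeros in that strip. We choose $\theta\in[\frac14,\frac12]$ so that none lies on $\operatorname{Re}z=\theta$.

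By Wiener's lemma, $I-\eta\cK$ is invertible on $W_\theta$. Its inverse is $I+\cK_1$, where $\cK_1=\eta\cK(I-\eta\cK)^{-1}$ also satisfies \eqref{Kbound}. We compute
\[
(I-\eta\chi\cK\chi)(I+\chi\cK_1\chi)=I+\eta\,\chi\cK(1-\chi^2)\cK_1\chi .
\]
Multiplication by $1-\chi^2$ maps $W_\theta$ into $W_{3/4}$. So the last term maps $X^\theta$ into $X^{3/4}$. We take $\Pi=(I+\chi\cK_1\chi)\,e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
As $\sigma\to0$, $I-e^{\sigma\Delta}$ tends to $0$ in norm as an operator from $X^{3/4}$ to $X^\theta$. Fix $\sigma>0$ so that $I+(I-e^{\sigma\Delta})\mathcal C$ is invertible on $X^\theta$. This operator is the derivative at $0$ of the map
\[
\xi\mapsto\cN(\Pi\xi)-e^{\sigma\Delta}\mathcal C\xi .
\]
By the inverse function theorem, the image of any small ball contains a neighborhood of $\cN(0)$ in $X^\theta$. Since $\cN(0)\in X^{3/4}$, this neighborhood contains $e^{\sigma'\Delta}\cN(0)$ for small $\sigma'>0$. We thus find an arbitrarily small $\zeta=\Pi\xi$ for which
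\[
\cN(\zeta)=e^{\sigma'\Delta}\cN(0)+e^{\sigma\Delta}\mathcal C\xi .
\]
The right-hand side is odd and real analytic. Let $\phi$ be its primitive with zero mean.

Let $(p,m)$ be the corresponding solution of \eqref{mild}. For small $\varepsilon$ and $\zeta$ we have $|p|\le A_0+2$ and $\frac12\le m\le2$, so the truncations are inactive. Let $u$ solve $-u_t-u_{xx}=g(m)-H(p)$ with terminal value $G(m_T)+\phi$. The derivative of this terminal value is $f$, so $u_x=p$. Thus $(u,m)$ solves \eqref{mfg}-\eqref{bc}, and it is smooth for $t<T$ by Schauder estimates. At the terminal time,
\[
u_x(0^\pm)=\pm A,\qquad m_x(0^\pm)=\pm\frac A{G'(m_*)},
\]
with $A$ close to $A_0>0$. Finally, $\|\phi\|_\infty\le\|f\|_{L^1}+\operatorname{osc}G(m_T)$, which is as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion follows from Theorem \ref{t4} and Lemma \ref{lmodel}, with $\lambda_0=1/G'(1)$. For the second, take the number $A_0$ associated with $\jp p^{10}$. Choose $H_1$ with $H_1''>0$, equal to $\jp p^{10}$ on $[0,A_0+1]$, and such that $H_1'$ is the derivative of $\jp p^\gamma$ for large $p$. By \eqref{lambda}, this change does not affect $\lambda$ near $A_0$. So Theorem \ref{t4} applies again.
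\end{proof}

\end{document}
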